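\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cD}{\mathcal{D}}
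\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Gv}{\check{G}}
\newcommand{\Hv}{\check{H}}
\newcommand{\Tv}{\check{T}}
\newcommand{\Uv}{\check{U}}
\newcommand{\Iv}{\check{I}}
\newcommand{\sv}{\check{s}}
\newcommand{\tv}{\check{\mathfrak{t}}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\per}{_{\mathbb{Z}/2}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\Pot}{\mathcal{D}^{\mathrm{pot}}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\IndCoh}{\mathsf{IndCoh}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Ind}{\mathsf{Ind}}
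\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\Mod}{\text{-}\mathbf{mod}}
\newcommand{\catres}{\text{-}\mathbf{cat}^{\mathrm{pot}}_{\mathrm{res}}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\title{Potent Langlands duality with restricted variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Potent categorical representations of a reductive group $G$ depend on a parameter in $T\times\Tv$, and Ben-Zvi, Nadler and Stefanich conjecture that they are the same for $G$ and for its Langlands dual $\Gv$. We prove this on the formal neighborhood of every parameter, for every $G$. Without completing, we compute the potent Hecke monad of $G$ on an open cover of $T\times\Tv$ in terms of sheaves on centralizers in $\Gv$. In particular, potent $\cD$-modules on $B\bs G/B$ form the $2$-periodic universal monodromic Hecke category of $\Gv$.
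\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Statement of main results}
Let $G$ be a connected complex reductive group with Borel subgroup $B=TU$, Weyl group $W$ and dual group $\Gv\supset\Tv$. Koszul duality (\cite{BGS,BY}) matches the equivariant Hecke category of $G$ with the unipotently monodromic Hecke category of $\Gv$. It trades the equivariant parameters of one group for the monodromy parameters of the other, and it sees both only near the identity.

The category of potent $\cD$-modules on a stack (\cite{BN25,ES}),
\[\Pot(-)=\Ind\bigl(\Coh(\cL(-))^{tS^1}\bigr),\]
lets the equivariant parameter range over all of $T$. One categorical level higher, Ben-Zvi and Nadler, reporting in \cite{BN25} on joint work with Stefanich, introduce \emph{potent categorical representations} of $G$. These depend at once on an equivariant parameter $s\in T$ and a monodromy parameter $\sv\in\Tv$. They are modules over the \emph{potent Hecke monad}, which is represented by the Steinberg stack $\cL(B\bs G/B)$ with its loop rotation. The main conjecture of the theory (\cite[\S2.5]{BN25}) is that a Fourier transform exchanging $s$ and $\sv$ carries the monad of $G$ to the monad of $\Gv$.

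Concretely, the monad is a rule that assigns a monoidal category to a Lagrangian in $T\times\Tv$. We use Lagrangians given by a generating function. A \emph{brane} is an algebraic, analytic or formal chart $S\to T$ together with an invertible function $\phi$ on $S$. Its \emph{momenta} are the values of $d\log\phi$ in $\ft^*=\tv$. Restricting the Steinberg stack to $S\times S$, twisting loop rotation by $\phi$, and taking Tate invariants of coherent sheaves gives a monoidal category $\cH_G(S,\phi)$ (Definition \ref{def:hecke}). For instance, $\cH_G(T,1)=\Pot(B\bs G/B)$.

The formal neighborhood of $s$, with constant momentum $\lambda$, gives the completion $\cH_G(s,\lambda)$ of the monad at the point $(s,e^{2\pi i\lambda})$. Borrowing the terminology of \cite{AGKRRV}, we call
\[G\catres:=\prod_{(s,\,e^{2\pi i\lambda})\in(T\times\Tv)/W}\cH_G(s,\lambda)\Mod\]
the $(\infty,2)$-category of potent categorical representations \emph{with restricted variation}.

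\begin{thm}[Theorem \ref{thm:main}]\label{thm:A}
Let $x\in\ft$ and $\lambda\in\tv$, and put $s=e^{2\pi ix}$ and $\sv=e^{2\pi i\lambda}$. The Fourier transform
\[\cH_T(s,\lambda)\Mod\simeq\cH_{\Tv}(\sv,x)\Mod\]
carries the monad $\cH_G(s,\lambda)$ to the monad $\cH_{\Gv}(\sv,x)$. Consequently,
\[G\catres\simeq\Gv\catres.\]
\end{thm}

The passage from $G$ to $\Gv$ in the proof requires no completion. Let $\Gv_{\sv}$ be the centralizer of $\sv$, which may be disconnected. Let $\sB(\Gv_{\sv})$ denote the compact objects of its universal monodromic Hecke category, a monoidal category over $T\times T$.

\begin{thm}[Theorem \ref{thm:dual} and Corollary \ref{cor:torsion}]\label{thm:B}
Let $\lambda\in\tv$ and $\sv=e^{2\pi i\lambda}$. There is a neighborhood of $\lambda$ with the following property. If $(S,\phi)$ is a brane with momenta in this neighborhood, and $e^\lambda$ has a branch on $S$, then $\cH_G(S,\phi)$ is monoidally equivalent to the category
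\[\MF\bigl(\sB(\Gv_{\sv})_S,\ \phi e^{-\lambda}\bigr)\]
of matrix factorizations in $\sB(\Gv_{\sv})$ over $S\times S$. In particular, there is a monoidal equivalence
\[\Pot(B\bs G/B)\simeq\Ind\bigl(\sB(\Gv)\bigr)\per.\]
\end{thm}

The last equivalence is the Betti form of the prediction singled out at the end of \cite[\S2.5]{BN25}. We also obtain a Koszul duality whose statement involves no loop spaces.

\begin{cor}[Corollary \ref{cor:koszul}]\label{cor:C}
For every $(s,\sv)\in T\times\Tv$, the $\sv$-twisted equivariant Hecke category of $G_s$ and the $s$-monodromic Hecke category of $\Gv_{\sv}$ have monoidally equivalent $2$-periodicizations.
\end{cor}

\begin{rem}
We do not prove the unrestricted conjecture, which asks for a single equivalence in which both parameters vary. Theorem \ref{thm:A} fixes both up to formal neighborhoods. Theorem \ref{thm:B} lets both vary, but its right-hand side consists of topological sheaves on centralizers rather than coherent sheaves on loop spaces.

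The unrestricted conjecture is phrased in a theory of sheaves of categories whose construction is deferred in \cite{BN25} to later work. We make no use of that theory. We take as definitions the morphism categories and the highest weight description that \cite[\S\S2.2--2.4]{BN25} prescribe for it, and we construct the completed Fourier transform in \S\ref{ssec:kernel}.
\end{rem}

\subsection{Motivation}
\subsubsection{Earlier work}
Taylor \cite{Tay} and Eberhardt--Eteve \cite{EE} proved a universal Koszul duality between monodromic sheaves for $\Gv$ and $K$-theory Soergel bimodules, or $K$-motives, for $G$. For $G$ with simply connected derived group, Eberhardt \cite{Eb} recently embedded these $K$-motives in $\Coh(\cL(B\bs G/B))$. This gives the last equivalence of Theorem \ref{thm:B} for the Bott--Samelson subcategory and without the circle action. These results all lie along the single Lagrangian $T\times\{1\}$.

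Suppose the stabilizer of $(s,\sv)$ in $W$ is generated by the reflections in the roots $\alpha$ with $\alpha(s)=\check\alpha(\sv)=1$. Then Corollary \ref{cor:C} is close to what one gets by combining \cite{BY} with the endoscopy of Lusztig--Yun \cite{LY}. In general each side is an extension of such a category by a finite group, and the two extensions come from the geometry of two different disconnected groups. Our argument matches them without computing either.

The idea of recovering Koszul duality by $S^1$-localization of Bezrukavnikov's equivalence \cite{Bez} is due to Ben-Zvi--Nadler (\cite{BN07,BN13}; see also \cite{BCHN23}). Our main input is the extension of that equivalence to arbitrary monodromy by Dhillon--Taylor (\cite{DT1,DT2}). Section \ref{sec:equivariant} adapts the Jordan decomposition of loops (\cite{Ch20,BCHN23}) and the comparison of cyclic sheaves with $\cD$-modules (\cite{BN12,Pre15,Ch23}). We need these with a twist and compatibly with convolution, so we prove what we use.

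\subsubsection{Two examples}
\begin{exmp}
Let $G=T$, so that the Steinberg stack is $T\times BT$. Loop rotation acts on sheaves of weight $\mu$ by the function $e^\mu$. The morphisms between branes $(S_1,\phi_1)$ and $(S_2,\phi_2)$ are therefore matrix factorizations of the functions $e^\mu\phi_2/\phi_1$ on $S_1\times_TS_2$. Their critical points are the points at which the momenta differ by a weight, that is, at which the two Lagrangians meet in $T\times\Tv$.
\end{exmp}

\begin{exmp}\label{ex:pgl2}
Let $G=PGL_2$, $s=\mathrm{diag}(1,-1)$ and $\sv=-1\in SL_2$. Then $G_s$ is the normalizer of $T$, while $\Gv_{\sv}=SL_2$. Corollary \ref{cor:C} matches the nonidentity component of the normalizer with the open Bruhat cell of $SL_2$. For $\lambda=\alpha/2$, twisted loop rotation acts on this cell by the constant $\alpha(s)=-1$. The cell would therefore be lost if we kept only the critical value $1$, and our Tate construction will sum over all critical values.
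\end{exmp}

\subsection{Outline of proof}
\subsubsection{The monodromy parameter}
By \cite{DT2}, coherent sheaves on the Steinberg stack have a semiorthogonal decomposition indexed by the extended affine Weyl group of $\Gv$. On each piece, twisted loop rotation is multiplication by an explicit function, and the piece survives the Tate construction only if that function has a critical point. For momenta near $\lambda$, the surviving pieces are indexed by the stabilizer of $\lambda$. They form the Hecke category of a parahoric subgroup with Levi factor $\Gv_{\sv}$. There, tilting objects reduce the circle action to a question about an ordinary category.

\subsubsection{The equivariant parameter}
The conjugacy class of $s$ is a second smooth stack proper over $G/G$. Its Tate convolution category consists of Harish-Chandra bimodules for $G_s$. Since non-semisimple loops do not survive the Tate construction, a Morita argument identifies $\cH_G(s,\lambda)$ with a twisted Hecke category of $G_s$. Applying the first computation to $G$ and the second to $\Gv$ expresses both sides of Theorem \ref{thm:A} through the one group $\Gv_{\sv}$.

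\subsection{Structure of paper}
Section \ref{sec:conventions} fixes notation, and Section \ref{sec:prelim} collects lemmas on circle actions and Morita theory. Section \ref{sec:hecke} defines the potent Hecke categories. Sections \ref{sec:monodromy} and \ref{sec:equivariant} carry out the two computations above and can be read independently. Section \ref{sec:main} combines them.

\section{Conventions and notation}\label{sec:conventions}
\subsection{Categories}
We work over $\C$. Unless called ordinary, categories are $\C$-linear stable $\infty$-categories, either small and idempotent complete or presentable. Generation is meant in the thick or the localizing sense, respectively. For presentable $\sA$ we write $\sA\per=\sA\otimes\C[u^{\pm1}]$, with $u$ in degree $2$. For monoidal $\sA$, we write $\sA\Mod$ for its presentable left module categories. Endomorphisms of a left module act on the right. An \emph{algebra under $\sA_0$} is a monoidal category with a monoidal functor from $\sA_0$.

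Fiber products are derived. We use the ind-coherent sheaves of \cite{GR}, with convolution given by $!$-pullback and $*$-pushforward. For a linear algebraic group $K$, we write $\widehat K$ for its formal group and $\hL BK=\widehat K/K$ for the formal loop space.

\subsection{Groups}
Put $\Lambda=X^*(T)$ and $R=\cO(T)=\C[\Lambda]$, and write $e^\mu\in R$ for $\mu\in\Lambda$. The group $\Wt=\Lambda\rtimes W$ acts on $\tv=\ft^*$. We write its elements as $w=t^{\mu(w)}\bar w$, so that $w\lambda=\mu(w)+\bar w\lambda$. The stabilizer $\Wt_\lambda$ of $\lambda$ maps isomorphically onto the stabilizer of $e^{2\pi i\lambda}$ in $W$. Points of $T$ are identified with rank one local systems on $\Tv$, and vice versa.

\subsection{Glossary of categories}
\begin{itemize}
\item $\sA^\tau$ is the Tate construction summed over critical values (\S\ref{ssec:circle}).
\item $\sA^{\sK}$ is the transport of an algebra along a bimodule (\S\ref{ssec:morita}).
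\item $\sN(H,\sv)$ is the $2$-periodic $\sv$-monodromic Hecke category of $H$ (\S\ref{ssec:catrep}).
\item $\sA_S$ and $\sA_S^\phi$ are the restriction to a chart and its twist (\S\ref{sec:hecke}).
\item $\sB(\Hv)$ and $\sB^{\aff}$ are small universal monodromic Hecke categories (\S\ref{ssec:affine}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Circle actions}\label{ssec:circle}
An $S^1$-action on a category determines an automorphism $\rho$ of the identity functor, which we call its \emph{holonomy}. An action on an ordinary category, or on a classical stack, is the same thing as its holonomy, and a map is equivariant exactly when it commutes with holonomies.

Let $\sA$ be a small category with an $S^1$-action, and put $\sA^{tS^1}=\sA^{S^1}\otimes_{\C[u]}\C[u^{\pm1}]$. We use the following standard facts (see \cite{Pre15} and \cite[\S\S1.2, 3.1]{ES}).
\begin{itemize}
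\item Equivariant objects generate $\sA^{tS^1}$, and the morphisms between two of them are $\Hom(a,b)^{S^1}[u^{-1}]$.
\item On complexes, $(-)^{S^1}$ commutes with filtered colimits that are uniformly bounded below.
\item The equivariant object induced from $a$ has underlying object $\mathrm{cone}(\rho_a-1)$, and it vanishes in $\sA^{tS^1}$.
\item Since $S^1$ is connected, it preserves every full subcategory. A semiorthogonal decomposition of $\sA$ induces one of $\sA^{S^1}$ and of $\sA^{tS^1}$, and the projection functors commute with holonomy.
\end{itemize}

Let $D$ be the diagonalizable group scheme with character group $\C^\times$, and let $d\in D(\C)$ be its tautological point.\footnote{The group $D$ is a filtered limit of diagonalizable groups of finite type. Sheaves on a product with $BD$ are, by definition, the union of the sheaves on the products with their classifying stacks.} Let $\sE=\Perf(BD)=\bigoplus_{c\in\C^\times}\Perf(\C)$, with the action whose holonomy is $d$. Thus the holonomy on the $c$-th summand is $c$. Define
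\[\sA^\tau:=\Ind\bigl((\sA\otimes\sE)^{tS^1}\bigr).\]
This construction is lax symmetric monoidal in $\sA$. Its summand for $c=1$ is the usual $\Ind(\sA^{tS^1})$. The other summands account for the test objects $B\Gm/S^1$ of \cite[\S2.3.2]{BN25}. We do not keep track of the grading by $c$.

\begin{lem}\label{lem:heart}
\leavevmode
\begin{enumerate}
\item Suppose $\sA$ has a bounded $t$-structure. Then each object of $\sA^\heartsuit$ with $\rho=1$ has a unique equivariant structure, and these objects generate $\sA^{S^1}$.
\item Suppose the action is trivial and the Hom complexes of $\sA$ are bounded below. Then $\Ind(\sA)\per\to\sA^\tau$ is fully faithful. It is an equivalence if $\sA$ has a semiorthogonal decomposition whose pieces have bounded $t$-structures.
\end{enumerate}
\end{lem}
\begin{proof}
Truncation functors are equivariant, so $\sA^{S^1}$ has a bounded $t$-structure with heart $(\sA^\heartsuit)^{S^1}$. Since $\sA^\heartsuit$ is ordinary, this heart is the full subcategory on which $\rho=1$. This proves (1). In (2), boundedness gives $\Hom(a,b)^{S^1}=\Hom(a,b)\otimes\C[u]$, and generation follows by applying (1) to each piece.
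\end{proof}

The next lemma says that matrix factorizations live on the critical locus (cf.\ \cite{Pre11}).

\begin{lem}\label{lem:critical}
Let $S$ be a regular affine Noetherian scheme whose closed points have residue field $\C$. Let $S^1$ act on $\Perf(S)$, with holonomy $\chi\in\cO(S)^\times$ on $\cO_S$. If $\chi-\chi(y)\notin\fm_y^2$ for every closed point $y$, then $\Perf(S)^\tau=0$.
\end{lem}
\begin{proof}
By naturality, the holonomy of every coherent sheaf is multiplication by $\chi$. By Lemma \ref{lem:heart}, the $c$-th summand is generated by coherent sheaves on the divisor $S'=\{c\chi=1\}$. This divisor is regular and affine, so each such sheaf has a finite resolution by finite projective $\cO_{S'}$-modules. But $\cO_{S'}=\mathrm{cone}(c\chi-1)$ is induced from $\cO_S$.
\end{proof}

Write $\sA^{\triv}$ for $\sA$ with the trivial action.

\begin{lem}\label{lem:rigid}
Let $S^1$ act on a small monoidal category $\sA$. Let $\sT\subset\sA$ be a generating monoidal subcategory, closed under finite sums and summands, whose Hom complexes lie in degree $0$. Suppose the holonomy of each object of $\sT$ is killed by a complex polynomial with simple roots. Then there is an equivariant monoidal equivalence
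\[\sA\otimes\sE\simeq\sA^{\triv}\otimes\sE.\]
It commutes with any equivariant monoidal functor $\Perf(S)^{\triv}\to\sA$, for $S$ an affine scheme.
\end{lem}
\begin{proof}
The functor sending a $\C$-linear additive $\infty$-category to its idempotent complete stable envelope is a symmetric monoidal left adjoint. So the functor from the envelope of $\sT$ to $\sA$ is monoidal and equivariant, and by hypothesis it is an equivalence. Likewise, $\sE$ is the envelope of $\C^\times$-graded vector spaces, and $\Perf(S)$ is the envelope of finite projective modules, which map to summands of sums of the unit. We may therefore work with ordinary categories.

The eigenvalues of $\rho$ split $\sT$ as $\bigoplus_a\sT_a$. Since $\rho$ is monoidal, $\sT_a\sT_b\subset\sT_{ab}$ and the unit lies in $\sT_1$. Move the copy of $\sT_a$ in degree $c$ to degree $ac$. This is a monoidal equivalence, it intertwines the two holonomies, and it fixes $\sT_1$.
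\end{proof}

\subsection{Morita theory}\label{ssec:morita}
Let $\sA$ be an algebra under $\sA_0$, and let $\sK$ be an $(\sA_0,\sB_0)$-bimodule that is dualizable over $\sA_0$. The \emph{transport} of $\sA$ along $\sK$ is
\[\sA^{\sK}:=\End_{\sA}(\sA\otimes_{\sA_0}\sK)\simeq\sK^\vee\otimes_{\sA_0}\sA\otimes_{\sA_0}\sK.\]
It is an algebra under $\sB_0$. If $\sK$ is invertible, the equivalence $\sA_0\Mod\simeq\sB_0\Mod$ carries the monad $\sA$ to the monad $\sA^{\sK}$, and so lifts to an equivalence $\sA\Mod\simeq\sA^{\sK}\Mod$.

The following is a variant of an argument in \cite{BGO}.

\begin{lem}\label{lem:morita}
Let $\sM$ be a presentable monoidal category with unit $e_0\oplus e_1$, and put $\sM_{ij}=e_i\sM e_j$. Let $b\in\sM_{01}$ have a dual $b^\vee$, with coevaluation $e_0\to bb^\vee$, and suppose $\sM_{00}b$ generates $\sM_{01}$. Let $\sI\subset\sM_{11}$ be generated by $b^\vee\sM_{01}$. Then the action functor restricts to an equivalence
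\[\sI\xrightarrow{\ \simeq\ }\End_{\sM_{00}}(\sM_{01}).\]
\end{lem}
\begin{proof}
Put $A=bb^\vee$. The functor $a\mapsto ab$ from $\sM_{00}$ to $\sM_{01}$ has the right adjoint $m\mapsto mb^\vee$, which is continuous, $\sM_{00}$-linear and conservative. So $\sM_{01}$ is the category of right $A$-modules in $\sM_{00}$. Evaluation at $b$ then identifies $\End_{\sM_{00}}(\sM_{01})$ with left $A$-modules in $\sM_{01}$, and the action functor becomes $h\mapsto bh$. The functor $h\mapsto bh$ from $\sI$ to $\sM_{01}$ is continuous and is right adjoint to $m\mapsto b^\vee m$, with monad $A$. It is conservative by the definition of $\sI$. We conclude by Barr--Beck--Lurie.
\end{proof}

\subsection{Categorical representations}\label{ssec:catrep}
Let $H$ be a linear algebraic group whose identity component is reductive, with Borel subgroup $B_H=TU_H$. Let
\[\HC(H)=\IndCoh\bigl(BH\times_{(BH)_{\dR}}BH\bigr)\]
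be its category of Harish-Chandra bimodules. Taking weak $H$-invariants is an equivalence $\cD(H)\Mod\simeq\HC(H)\Mod$ (\cite{Ber}; see also \cite{BGO}).

An element $\lambda\in\ft^*$ gives a character $e^\lambda$ of $\widehat T$. The quotient of $T\times\Gm$ by its graph is a central extension $T^\lambda$ of $T_{\dR}$ by $\Gm$, so $BT^\lambda\to(BT)_{\dR}$ is a $\Gm$-gerbe. On a prestack over $(BT)_{\dR}$, a subscript $\lambda$ denotes sheaves of weight one on the pullback of this gerbe. For instance, we have the twisted $\cD$-modules $\cD_\lambda(H/B_H)$, and for $H=T$ the rank one $\cD(T)$-module $\Vect_\lambda$.

For $\sv\in\Tv$, let $\cD(T)_{\sv}$ be generated by the corresponding rank one local system. The right adjoint $\cD(T)\to\cD(T)_{\sv}$ is monoidal. The action on $\Vect_\lambda$ factors through it for $\sv=e^{2\pi i\lambda}$; we fix the sign of $i$ so that this holds. Put $\cD(H/U_H)_{\sv}=\cD(H/U_H)\otimes_{\cD(T)}\cD(T)_{\sv}$ and
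\[\sN(H,\sv):=\End_{\cD(H)}\bigl(\cD(H/U_H)_{\sv}\bigr)\per.\]
This is the category of $2$-periodic $\cD$-modules on $U_H\bs H/U_H$ with generalized monodromy $\sv$ on both sides. As an algebra under $\sN(T,\sv)$, it does not depend on the choice of $B_H\supset T$, because the intertwining functors of \cite{BB} are $H\times T$-equivariant equivalences on monodromic $\cD$-modules.

\begin{lem}\label{lem:mellin}
$\Vect_\lambda$ is an invertible bimodule for $\cD(T)_{\sv}$ and $\End_{\cD(T)}(\Vect_\lambda)$.
\end{lem}
\begin{proof}
Under the Mellin transform, $\cD(T)_{\sv}$ becomes the category of quasi-coherent sheaves on $\ft^*$ supported at one point, and $\Vect_\lambda$ becomes sheaves on that point. This module is self-dual, so the functor $\sP\mapsto\sP_0$ that it corepresents preserves limits, colimits and tensoring with categories. By Barr--Beck--Lurie, it remains to see that this functor is conservative. The pushforward $\iota_*:\sP_0\to\sP$ generates $\sP$, by the support condition. Its right adjoint $\iota^!$ is a shift of $\iota^*$. Hence $\sP$ is monadic over $\sP_0$, naturally in $\sP$, and a module functor inducing an equivalence on $\sP_0$ is an equivalence.
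\end{proof}

\section{Potent Hecke categories}\label{sec:hecke}
Put
\[X=\cL BG=G/G,\qquad Y=\cL BB=B/B,\qquad Z=Y\times_XY=\cL(B\bs G/B).\]
For a proper map between smooth QCA stacks, coherent sheaves on its fiber square form a monoidal category in which every object has both duals (\cite[\S3]{BCHN24}). In particular $\sC:=\Coh(Z)$ is such a category, and loop rotation acts on it. It is linear over $\Perf(X)$, and it is an algebra under $\Perf(Y)$. The maps $X\to T/\!\!/W$ and $Y\to T$ are invariant. So $\sC$ is, equivariantly, an $R^W$-linear algebra under $\Perf(T)^{\triv}$.

\begin{defn}
A Noetherian $R^W$-algebra $Q$ is \emph{admissible} if its completion at each maximal ideal is the completion of $R^W$ at a maximal ideal. Put $T_Q=\Spec(R\otimes_{R^W}Q)$. A \emph{brane} $(S,\phi)$ consists of an admissible $Q$, a finite \'etale map $\pi:S\to T_Q$, and a unit $\phi\in\cO(S)^\times$. Its \emph{momentum} at a closed point $y$ is $m(y)=d\log\phi(y)\in\tv$.
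\end{defn}

Examples of admissible algebras are $R^W$, its completions, and the ring of germs of holomorphic functions along a compact semianalytic Stein subset of $T/\!\!/W$. An admissible algebra is flat over $R^W$, and $S$ is regular, with the same completed local rings as $T$ at closed points. We allow $S$ to be disconnected, so one brane can record the morphisms among several.

Let $\sA$ be an $R^W$-linear algebra under $\Perf(T)^{\triv}$ with an $S^1$-action. Write $\sA_S$ for the transport of $\sA\otimes_{R^W}Q$ along the $\Perf(T_Q)$-module $\Perf(S)$. Let $S^1$ act on $S\times B\Gm$ with holonomy $\phi$. The weight one perfect complexes on it form an invertible equivariant $\Perf(S)$-module, multiplicative in $\phi$. Write $\sA_S^\phi$ for the transport of $\sA_S$ along this module. It has the same underlying monoidal category as $\sA_S$, and its holonomy is $\rho\,\phi_2/\phi_1$, where $\phi_1$ and $\phi_2$ are the left and right actions of $\phi$. When the action on $\sA$ is trivial we write, following \cite{Pre11},
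\[\MF(\sA_S,\phi):=(\sA_S^\phi)^\tau.\]

\begin{defn}\label{def:hecke}
The \emph{potent Hecke category} of a brane is $\cH_G(S,\phi):=(\sC_S^\phi)^\tau$.

For $s\in T$ and $\lambda\in\tv$, let $(Q,\fm)$ be the completion of $R^W$ at the image of $s$. Let $S=\Spec\widehat\cO_{T,s}$, a connected component of $T_Q$, and let $\phi(t)=e^\lambda(s^{-1}t)$. We define $\cH_G(s,\lambda)$ to be the $\fm$-power torsion part of $\cH_G(S,\phi)$.
\end{defn}

The torsion part is the base change from $Q$-modules to torsion $Q$-modules, so it is monoidal. For $G=T$, the holonomy in weight $\mu$ is $e^\mu$. Lemmas \ref{lem:heart} and \ref{lem:critical} then show that $\cH_T(s,\lambda)$ is the category of $2$-periodic quasi-coherent sheaves on $T$ supported at $s$. In general, $\cH_G(s,\lambda)$ is an algebra under $\cH_T(s,\lambda)$.

\section{Localization in the monodromy parameter}\label{sec:monodromy}
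\subsection{The affine Hecke category}\label{ssec:affine}
Let $\Hv$ be a possibly disconnected reductive group with Borel subgroup $\Tv\Uv_H$. We write $\sB(\Hv)$ for the compact objects among sheaves on $\Uv_H\bs\Hv/\Uv_H$, in the analytic topology, that are locally constant on Bruhat cells. Define $\sB^{\aff}$ in the same way for $\Gv(\!(t)\!)$ and the pro-unipotent radical of an Iwahori subgroup $\Iv\supset\Tv$. These categories are monoidal, and the endomorphisms of their units are $R$.

For $w\in\Wt$, let $\Delta_w$ and $\nabla_w$ be the perverse $!$- and $*$-extensions of the universal local system on the cell of $w$. An object is \emph{tilting} if it has both a filtration by $\Delta$'s and a filtration by $\nabla$'s. We recall the following from \cite{Tay,DT1,DT2}.

\begin{enumerate}
\item[(H1)] The subcategories $\langle\Delta_w\rangle\simeq\Perf(T)$ form a semiorthogonal decomposition of $\sB^{\aff}$. The right action of $r\in R$ on $\Delta_w$ is the left action of $\bar w(r)$.
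\item[(H2)] The inverse of $\Delta_w$ is $\nabla_{w^{-1}}$, and $\Delta_v*\Delta_w\simeq\Delta_{vw}$ when lengths add. The complex $\Hom(\Delta_v,\nabla_w)$ is $R$ if $v=w$, and $0$ otherwise.
\item[(H3)] Convolutions of tilting objects are tilting. For each simple affine reflection $\sigma$ there is a tilting extension $\Xi_\sigma$ of $\Delta_1$ and $\Delta_\sigma$. The big tilting object $\Xi$ has a filtration in which each $\Delta_w$, $w\in W$, occurs once.
\end{enumerate}

\begin{thm}[Dhillon--Taylor]\label{thm:DT}
For the standard Iwahori subgroup, there is a monoidal equivalence $\sB^{\aff}\simeq\sC$ which is the identity on $R$. It sends $\nabla_\mu$, for $\mu$ dominant, to the line bundle $\cO(\mu)$ on the diagonal $Y\subset Z$, and it sends $\Xi$ to $\cO_Z$.
\end{thm}

This is \cite[Theorem 1.1]{DT2} with complex coefficients. The statements about $R$ and $\nabla_\mu$ are its compatibility with the functor of \cite{DT1}. The last statement holds because Whittaker averaging corresponds to pushforward along a projection $Z\to Y$, and its comonad is convolution with $\Xi$.

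We use the equivalence to move loop rotation to $\sB^{\aff}$. Only its holonomy will be needed.

\begin{lem}\label{lem:holonomy}
For any Iwahori subgroup $\Iv\supset\Tv$, there is a monoidal equivalence $\sB^{\aff}\simeq\sC$, the identity on $R$, for which the holonomy of $\Delta_w$ is the left action of $e^{\mu(w)}$ for all $w\in\Wt$.
\end{lem}
\begin{proof}
Start with the standard Iwahori subgroup. By (H2), each element $\beta$ of the braid group of $\Wt$ gives an invertible object $\Delta_\beta$. Its holonomy is the left action of some $c(\beta)\in R^\times$. Holonomy is monoidal, so (H1) gives the cocycle identity $c(\beta\gamma)=c(\beta)\,\bar\beta(c(\gamma))$.

The structure sheaf $\cO_Z$ is equivariant. So $\Xi$ and its semiorthogonal components have trivial holonomy, and $c=1$ on $\Delta_w$ for $w\in W$. At a point $b$ of $B/B$, loop rotation acts by the automorphism $b$. So the holonomy of $\cO(\mu)$ is $e^\mu$.\footnote{This fixes the orientation of the circle. Reversing it replaces $\lambda$ by $-\lambda$ below, which does not change any centralizer.} Thus $c$ agrees with the cocycle $w\mapsto e^{\mu(w)}$, pulled back from $\Wt$, on the $\Delta_w$ for $w\in W$ and on the $\nabla_\mu$ for $\mu$ dominant. These generate the braid group, by the Bernstein presentation. Hence the two cocycles are equal.

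Any other Iwahori subgroup containing $\Tv$ is $v\Iv v^{-1}$ for some $v\in\Wt$. Identify its Hecke category with the standard one by conjugating the loop group by $v^{-1}$, and then apply $\Delta_v*-*\Delta_v^{-1}$. The composite is the identity on $R$. It sends the standard object of $w$ to $\Delta_\beta$ for a braid $\beta$ lifting $w$, so the same formula applies.
\end{proof}

\subsection{Parahoric subgroups}
Fix $\lambda\in\tv$, and put $\sv=e^{2\pi i\lambda}$ and $\Hv=\Gv_{\sv}$. The following is the classical relation between centralizers and parahoric subgroups.

\begin{lem}\label{lem:parahoric}
For a suitable $\Iv$, the group $\Wt_\lambda$ is generated by simple reflections and elements of length zero, and the objects $\Delta_w$ for $w\in\Wt_\lambda$ generate a monoidal subcategory equivalent to $\sB(\Hv)$.
\end{lem}
\begin{proof}
For small $\epsilon>0$, the real point $\lambda_\epsilon=\mathrm{Re}\,\lambda+\epsilon\,\mathrm{Im}\,\lambda$ has the same stabilizer as $\lambda$, and lies on the same affine root hyperplanes. Its parahoric subgroup has the affine roots $(\check\alpha,n)$ with $n\geq\langle\lambda_\epsilon,\check\alpha\rangle$. Choose $\Iv$ inside it. Then $\lambda_\epsilon$ lies in the closure of the alcove of $\Iv$. So $\Wt_\lambda$ is the semidirect product of a standard parabolic subgroup and a group of elements of length zero. Therefore $\check P=\Iv\Wt_\lambda\Iv$ is a closed subgroup, whose identity component is the parahoric subgroup.

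The group $\Hv$ is generated by $\Tv$, the root subgroups with $\langle\lambda,\check\alpha\rangle\in\Z$, and lifts of the $\bar w\in W$ fixing $\sv$. The homomorphism $g\mapsto t^\lambda gt^{-\lambda}$ sends these to $\Tv$, the affine root subgroups $(\check\alpha,\langle\lambda,\check\alpha\rangle)$, and lifts of $t^{\lambda-\bar w\lambda}\bar w\in\Wt_\lambda$. It therefore identifies $\Hv$ with the quotient of $\check P$ by its pro-unipotent radical. Hence the sheaves supported on $\check P$ form the category $\sB(\Hv)$.
\end{proof}

\subsection{The computation}
We say that a brane is \emph{near $\lambda$} if every $w\in\Wt$ that carries one of its momenta to another lies in $\Wt_\lambda$. Since $\Wt$ acts properly, this holds whenever the momenta lie in a small enough neighborhood of $\lambda$. A \emph{branch of $e^\lambda$} on $S$ is a unit whose expansion at each closed point $y$ is a constant multiple of $e^\lambda(\pi(y)^{-1}t)$.

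\begin{thm}\label{thm:dual}
Let $(S,\phi)$ be a brane near $\lambda$, and let $\psi$ be a branch of $e^\lambda$ on $S$. There is an equivalence of algebras under $\QCoh(S)\per$,
\[\cH_G(S,\phi)\simeq\MF\bigl(\sB(\Hv)_S,\phi/\psi\bigr).\]
If $\phi=\psi$, the right-hand side is $\Ind(\sB(\Hv)_S)\per$.
\end{thm}
\begin{proof}
Choose $\Iv$ as in Lemma \ref{lem:parahoric} and the equivalence of Lemma \ref{lem:holonomy}. Let $\sA\subset\sC$ be the image of $\sB(\Hv)$, with the restricted circle action.

\emph{Step 1: only $\sA$ survives.} By (H1), $\sC_S^\phi$ has a semiorthogonal decomposition with pieces $\Perf(S_w)$, where
\[S_w=\{(y,y')\in S\times_{\Spec Q}S:\pi(y)=\bar w\,\pi(y')\}\]
is finite \'etale over $T_Q$. By Lemma \ref{lem:holonomy}, the holonomy on this piece is
\[\chi_w(y,y')=e^{\mu(w)}(y)\,\phi(y')/\phi(y).\]
Using $y$ as the coordinate, at a closed point we have
\[d\log\chi_w=\mu(w)+\bar w\,m(y')-m(y)=w\,m(y')-m(y).\]
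This is nonzero if $w\notin\Wt_\lambda$, so these pieces vanish after applying $\tau$, by Lemma \ref{lem:critical}. The monoidal functor $(\sA_S^\phi)^\tau\to(\sC_S^\phi)^\tau$ is fully faithful, and we have just shown that its image generates. It is therefore an equivalence.

\emph{Step 2: a generating ordinary category.} Call a convolution of objects $\Xi_\sigma$ and $\Delta_\omega$, with $\sigma\in\Wt_\lambda$ simple and $\omega\in\Wt_\lambda$ of length zero, a Bott--Samelson object. These objects are tilting and generate $\sA$. By (H2), their Hom complexes are free left $R$-modules in degree $0$.

Let $\sT\subset\sA_S$ consist of the summands of finite sums of their base changes $\cF_S$. By flatness, the Hom complexes of $\sT$ lie in degree $0$ and are torsion free over $R^W$. The product $\cF_S*\cG_S$ is the base change of $\cF*\cO(S)*\cG$, and $\cO(S)$ is a finite projective $\cO(T_Q)$-module. So $\sT$ is closed under convolution. It contains the unit, since the diagonal is open and closed in $S\times_{T_Q}S$.

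\emph{Step 3: the action on $\sA_S^\psi$.} For the twist by $\psi$ and for $w\in\Wt_\lambda$, the function $\chi_w$ has constant expansion at every closed point, because $w\lambda=\lambda$. So it is locally constant. Let $P$ be a polynomial with simple roots that vanishes on the values of these finitely many functions.

Choose $0\neq\delta\in R^W$ vanishing on the fixed loci of all nontrivial elements of $W$. Distinct $v,w\in\Wt_\lambda$ have distinct images in $W$. By (H1), $\Hom(\Delta_v,\Delta_w)$ is supported on the intersection of their graphs, so it vanishes after inverting $\delta$. Hence, after inverting $\delta$, each $\cF_S$ is a direct sum of objects $(\Delta_w)_S$ with $w\in\Wt_\lambda$, and $P$ kills its holonomy. Since $\End(\cF_S)$ is torsion free, $P$ kills the holonomy of $\cF_S$ itself.

Lemma \ref{lem:rigid} now gives $\sA_S^\psi\otimes\sE\simeq\sB(\Hv)_S^{\triv}\otimes\sE$, as equivariant algebras under $\Perf(S)$. Twisting by $\phi/\psi$ and taking Tate invariants proves the first claim. The second follows from Lemma \ref{lem:heart}(2).
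\end{proof}

\begin{cor}\label{cor:torsion}
There is a monoidal equivalence $\Pot(B\bs G/B)\simeq\Ind(\sB(\Gv))\per$. More generally, if $\sv$ has finite order and $\widetilde T\to T$ is an isogeny for which $\lambda$ is a character of $\widetilde T$, then
\[\cH_G(\widetilde T,e^\lambda)\Mod\simeq\Ind\bigl(\sB(\Gv_{\sv})\bigr)\per\Mod.\]
\end{cor}
\begin{proof}
For the brane $(T,1)$, we have $\chi_w=1$ for $w\in W$. So only the summand $c=1$ contributes, and $\cH_G(T,1)=\Pot(B\bs G/B)$. For the second claim, $\QCoh(\widetilde T)$ is an invertible bimodule for $\QCoh(T)$ and $\QCoh(\widetilde T\times_T\widetilde T)$ by \cite{BFN}, so transport along it does not change the modules.
\end{proof}

\begin{cor}\label{cor:formal}
For every $s\in T$ there is a monoidal equivalence $\cH_G(s,\lambda)\simeq\sN(\Gv_{\sv},s)$. It extends the equivalence $\cH_T(s,\lambda)\simeq\sN(\Tv,s)$ given by the Riemann--Hilbert correspondence.
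\end{cor}
\begin{proof}
The brane of Definition \ref{def:hecke} has the single momentum $\lambda$, and $\phi$ is a branch of $e^\lambda$. By Theorem \ref{thm:dual}, $\cH_G(s,\lambda)$ is the $2$-periodicization of the part of $\Ind(\sB(\Hv))$ supported at $(s,s)$. That part is the ind-completion of the constructible complexes on $\Uv_H\bs\Hv/\Uv_H$ with generalized monodromy $s$ on both sides. The corresponding category of $\cD$-modules is the ind-completion of its regular holonomic objects. The Riemann--Hilbert correspondence identifies the two, compatibly with convolution and with the inclusion of the unit cell.\footnote{Monodromic complexes descend to the compact manifold $\Hv/\Uv_H\Tv_{>0}$. So their $!$- and $*$-convolutions agree up to a shift, and it does not matter which one is used.}
\end{proof}

\section{Localization in the equivariant parameter}\label{sec:equivariant}
Fix $s\in T$ and $\lambda\in\tv$, and let $Q$, $\fm$, $S$ and $\phi$ be as in Definition \ref{def:hecke}. Put $\sv=e^{2\pi i\lambda}$, $H=G_s$ and $B_H=B\cap H=TU_H$. Let $Y_0\simeq BH$ be the conjugacy class of $s$, a closed substack of $X$ with ideal $I$.

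\subsection{Non-semisimple loops}
The following is a form of the comparison between unipotent and formal loops, proved for cyclic homology in \cite{Ch20} and quoted for categories in \cite[\S5]{ES} from forthcoming work.

\begin{lem}\label{lem:unipotent}
Let $K\in\Perf(X)^{S^1}$ be supported on the fiber of $X\to T/\!\!/W$ through $s$. In $\Perf(X)^{tS^1}$, the object $K$ is a retract of $K\otimes\cO_X/I^n$ for some $n$.
\end{lem}
\begin{proof}
First let $g\in G$ be non-semisimple, with centralizer $C$. The circle acts on the conjugacy class $BC$ with holonomy $g$. The closed subgroup generated by $g$ is $A\times\Ga$, with $A$ diagonalizable. Put $\bar C=C/(A\times\Ga)$, and let $q:BC\to B\bar C$ be the projection, which is invariant. The orbit map $S^1=B\Z\to B(A\times\Ga)$ into the fiber of $q$ is equivariant, and it is an isomorphism on the cohomology of $\cO$. Hence $(q_*\cO)^{S^1}=\cO$. For a representation $E$ of $C$ on which $g$ acts trivially, it follows that
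\[R\Gamma(BC,E)^{S^1}=R\Gamma(B\bar C,E),\]
which lies in degrees $[0,\dim G]$. By Lemma \ref{lem:heart}, the cohomology sheaves of an equivariant perfect complex on $BC$ are such representations. So if the complex lies in degrees $[a,b]$, its invariant global sections lie in degrees $[a,b+\dim G]$.

Now put $\cG=K^\vee\otimes K$. Its support in $X\setminus Y_0$ is a finite union of non-semisimple classes $O$. So $R\Gamma(X\setminus Y_0,\cG)$ has a finite filtration by the local cohomologies along these classes. Each of those has an exhaustive equivariant filtration with graded pieces
\[R\Gamma\bigl(O,\ \cG|_O\otimes\det N_O\otimes\Sym^jN_O\bigr)[-\operatorname{codim}O],\qquad j\geq0,\]
where $N_O$ is the normal bundle. The complexes on $O$ that occur lie in a range of degrees independent of $j$. By the first paragraph, $R\Gamma(X\setminus Y_0,\cG)^{S^1}$ is bounded above.

Consequently $u^r\cdot\mathrm{id}_K$ vanishes on $X\setminus Y_0$ for large $r$, and so lifts to
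\[R\Gamma_{Y_0}(X,\cG)^{S^1}=\colim_n\Hom(K\otimes\cO_X/I^n,K)^{S^1}.\]
Thus $u^r:K\to K[2r]$ factors through some $K\otimes\cO_X/I^n$.
\end{proof}

\subsection{Koszul duality for thickenings}
Let $V$ be the classifying stack of a linear algebraic group, with the trivial circle action. By a \emph{thickening} of $V$ we mean an equivariant inf-schematic nil-isomorphism $z:V\to\fV$ of laft prestacks with deformation theory, such that $\TT_{V/\fV}$ is perfect and lies in degrees $\geq0$.

The objects $z_*E$, for $E\in\Perf(V)$, are equivariant compact generators of $\IndCoh(\fV)$. Let $\langle\fV\rangle$ be the ind-completion of the subcategory that they generate in the Tate invariants of the compact objects. By \cite[Vol.~II, Ch.~9, \S6]{GR}, the monad $z^!z_*$ has an exhaustive filtration, functorial in $\fV$, with graded pieces $\Sym^j(\TT_{V/\fV})\otimes-$.

\begin{lem}\label{lem:koszul}
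\leavevmode
\begin{enumerate}
\item If $\fV$ is a derived algebraic stack, then $\langle\fV\rangle=\Coh(\fV)^\tau$.
\item If the action on $z$ is trivial, then $\langle\fV\rangle=\IndCoh(\fV)\per$.
\item Let $p:\fV\to\fV'$ be a map of thickenings such that $z^*\TT_{\fV/\fV'}$ vanishes in $\Perf(V)^{tS^1}$. Then $p_*:\langle\fV\rangle\to\langle\fV'\rangle$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), filter a coherent sheaf by powers of the nilradical. The graded pieces come from $V$ and have trivial holonomy. By Lemma \ref{lem:heart}(1), only $c=1$ contributes, and the $z_*E$ generate.

The complex $\Hom(z_*E,z_*F)$ has an exhaustive equivariant filtration with graded pieces
\[\Hom_V\bigl(E,\Sym^j(\TT_{V/\fV})\otimes F\bigr).\]
These are bounded below, uniformly in $j$. This gives (2), by Lemma \ref{lem:heart}(2). It also shows that Tate invariants commute with the colimit over $j$.

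In (3), the map $\TT_{V/\fV}\to\TT_{V/\fV'}$ has cone $z^*\TT_{\fV/\fV'}$. So it is invertible in the symmetric monoidal category $\Perf(V)^{tS^1}$, and so are its symmetric powers. Hence $p_*$ is an isomorphism on the Tate invariants of each graded piece, and is fully faithful. It sends generators to generators.
\end{proof}

For a linear algebraic group $K$, the map $\hL BK\to(BK)_{\dR}$ is invariant, naturally in $K$. Along the constant loops its relative tangent complex is
\begin{equation}\label{eq:tangent}
\mathrm{Lie}(K)[1]\otimes C^*(S^1),
\end{equation}
with the regular action of $S^1$. This is a shift of an induced object, so it vanishes in the Tate category.

If $\fV$ maps invariantly to $(BT)_{\dR}$, we may apply the lemma to the pullback of the gerbe $BT^\lambda$ and take the weight one part. We denote the result by $\langle\fV\rangle_\lambda$. The pullback of this gerbe to $\hL BT=\widehat T\times BT$ is $\widehat T\times BT\times B\Gm$. Its holonomy at $t\in\widehat T$ is the unique lift of $t$ to $T\times\Gm$ that becomes trivial in $T^\lambda$, namely $(t,e^\lambda(t))$. Thus, on a stack over $\hL BT$, \emph{twisting by the gerbe is the same as twisting the action by $e^\lambda$.}

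\subsection{The Fourier kernel}\label{ssec:kernel}
Consider the thickening
\[\fK=BT\times_{(BT)_{\dR}}\hL BT\]
of $BT$. The category $\langle\fK\rangle_\lambda$ is a left $\HC(T)$-module by convolution. It is a right $\cH_T(s,\lambda)$-module through the invariant map $\fK\to\widehat T\xrightarrow{\cdot s}S$.

\begin{defn}
The \emph{Fourier kernel} $\sK=\sK_T(s,\lambda)$ is the $(\cD(T)\per,\cH_T(s,\lambda))$-bimodule whose weak $T$-invariants are $\langle\fK\rangle_\lambda$.
\end{defn}

By Lemma \ref{lem:koszul} and \eqref{eq:tangent}, pushforward along $\hL BT\to(BT)_{\dR}$ identifies $\sK$ with $(\Vect_\lambda)\per$ as a left module.

\begin{rem}
We have $\fK=\widehat T\times B\widehat T\times BT$, and sheaves on $B\widehat T$ are quasi-coherent sheaves on $\ft^*$. The twisted holonomy at $(t,\xi)\in\widehat T\times\ft^*$ is $\exp\langle\xi+\lambda,\log t\rangle$. So $\sK$ is the category of matrix factorizations of the canonical pairing, which is the kernel of the Legendre transform.
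\end{rem}

\subsection{The closed conjugacy class}
The stack $Y^+=Y_0\sqcup Y$ is smooth, and it is proper over $X$. Base change the monoidal category $\Coh(Y^+\times_XY^+)$ to $Q$, and keep the summands $e_0$ and $e_1$ of the unit that correspond to $Y_0$ and to $S\subset T_Q$. Twist by the function equal to $1$ on $Y_0$ and to $\phi$ on $S$, and apply $\tau$. We obtain a monoidal category $\sM$ with
\[\sM_{11}=\cH_G(S,\phi).\]
Its compact objects have both duals, since an equivariant object is dualizable as soon as its underlying object is.

\begin{prop}\label{prop:row}
There is a monoidal equivalence $\sM_{00}\simeq\HC(H)\per$. Under it, $\sM_{01}$ is the category of weak $H$-invariants of
\[\cD(H/U_H)\otimes_{\cD(T)}\sK,\]
compatibly with the right action of $\Perf(S)$.
\end{prop}
\begin{proof}
\emph{Step 1: passing to formal loops.} The maps $H/H\to X$ and $B_H/B_H\to Y$ given by $h\mapsto sh$ are \'etale at $h=1$, and are isomorphisms on stabilizers there. So they identify $\hL BH$ and $\hL BB_H$ with the completions of $X$ and $Y$ along the classes of $s$. A semisimple element of $B$ with image $s$ in $T$ is conjugate to $s$ in $B$. Hence $Y_0\times_XY_0$ and the part of $Y_0\times_XY$ over $s$ are, respectively,
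\[\fV_0=BH\times_{\hL BH}BH\qquad\text{and}\qquad\fV_1=BH\times_{\hL BH}\hL BB_H.\]

The holonomy inherited from $X$ and $Y$ is $sh$, while that of loop rotation is $h$. The factor $\sE$ absorbs the difference. Indeed, let $a:D\to T$ be dual to the evaluation of characters at $s$, so that $a(d)=s$. Its image is the closed subgroup generated by $s$, which is central in $H$. The automorphism $(g,e)\mapsto(g\,a(e),e)$ of $H\times D$ preserves $B_H\times D$. It induces an automorphism of the diagram
\[BH\times BD\longrightarrow\hL BH\times BD\longleftarrow\hL BB_H\times BD\]
that carries the holonomy $(h,d)$ to $(sh,d)$ and commutes with the map $\hL BB_H\to\widehat T$.

We may therefore use loop rotation. Then $\fV_0$ and $\fV_1$ are algebraic thickenings of $BH$ and $BB_H$, with relative tangent complexes $\fh[-2]$ and $(\fh/\mathfrak b_H)[-2]$. Lemma \ref{lem:koszul}(1) gives
\[\sM_{00}=\langle\fV_0\rangle,\qquad\sM_{01}=\langle\fV_1\rangle_\lambda.\]

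\emph{Step 2: passing to de Rham stacks.} Put
\[\fV_0'=BH\times_{(BH)_{\dR}}BH,\qquad\fV_1'=BH\times_{(BH)_{\dR}}(BB_H)_{\dR},\qquad\fV_1''=\fV_1'\times_{(BT)_{\dR}}\hL BT.\]
The first is a thickening of $BH$, and the other two are thickenings of $BB_H$. Their relative tangent complexes are $\fh$, $\fh/\mathfrak b_H$ and $\fh/\mathfrak u_H\oplus\ft[-1]$. We have maps of thickenings
\[\fV_0\to\fV_0',\qquad\fV_1\to\fV_1''\to\fV_1'.\]
Their relative tangent complexes are built from the complexes \eqref{eq:tangent} for $H$, $B_H$ and $T$. So all three pushforwards are equivalences, by Lemma \ref{lem:koszul}(3).

The first map is a map of groupoids that is the identity on the stack of objects $BH$. The others are compatible with the actions of these groupoids. By base change, the first pushforward is therefore monoidal, and the others are maps of modules. On generators, convolution is given by $z_*E*z_*F=z_*(E\otimes F)$, so it preserves the subcategories $\langle-\rangle$. By Lemma \ref{lem:koszul}(2), we obtain $\sM_{00}\simeq\HC(H)\per$. We also obtain $\sM_{01}\simeq\langle\fV_1''\rangle_\lambda$, and this is linear over $\Perf(S)$ because $\fV_1\to\fV_1''$ is a map over $\widehat T$.

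\emph{Step 3: separating the torus.} Put $\mathfrak N=\fV_1'\times_{(BT)_{\dR}}BT$. Sheaves on it are the weak $H\times T$-invariants of $\cD(H/U_H)$. Convolution along $\mathfrak N\times_{BT}\fK\to\fV_1''$ is equivariant and sends pairs of generators to generators. It gives a functor
\[\IndCoh(\mathfrak N)\otimes_{\HC(T)}\langle\fK\rangle_\lambda\longrightarrow\langle\fV_1''\rangle_\lambda,\]
which is linear over $\HC(H)$ and $\Perf(S)$. Pushforward along $\hL BT\to(BT)_{\dR}$ is an equivalence on its source and on its target. It turns this functor into the weak $H$-invariants of the $2$-periodicization of the standard equivalence
\[\cD(H/U_H)\otimes_{\cD(T)}\Vect_\lambda\simeq\cD_\lambda(H/B_H).\]
So the functor is an equivalence.
\end{proof}

\begin{prop}\label{prop:ideal}
The products $\sM_{10}\sM_{01}$ generate the subcategory $\cH_G(s,\lambda)\subset\sM_{11}$.
\end{prop}
\begin{proof}
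The products are $\fm$-power torsion, because $Y_0$ lies over the closed point of $Q$.

Conversely, let $K\in\Perf(X)^{S^1}$ be the Koszul complex on generators of the ideal of $s$ in $R^W$. The torsion part of $\sM_{11}$ is generated by the objects $K\otimes\cF$ with $\cF$ equivariant. By Lemma \ref{lem:unipotent}, it is generated by equivariant coherent complexes on $Z\times BD$ supported over $Y_0$ and over $(s,s)$. The reduced locus in $Z$ cut out by these conditions is
\[Z_0=BB_H\times_{BH}BB_H.\]

Apply the automorphism from Step 1 of the previous proof. The action on $Z_0$ is then trivial, and $\phi=1$ on it. By Lemma \ref{lem:heart}(1) and the filtration by powers of the ideal of $Z_0$, the torsion part is generated by the pushforward of $\Perf(Z_0)$. The map $Z_0\to BB_H\times BB_H$ is affine, so $\Perf(Z_0)$ is generated by the external products of representations $E$ and $F$ of $B_H$. By base change, the pushforward of such a product is the convolution of $z_*E\in\sM_{10}$ with $z_*F\in\sM_{01}$.
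\end{proof}

\begin{thm}\label{thm:centralizer}
The kernel $\sK$ is an invertible $(\sN(T,\sv),\cH_T(s,\lambda))$-bimodule, and
\[\cH_G(s,\lambda)\simeq\sN(G_s,\sv)^{\sK}\]
as algebras under $\cH_T(s,\lambda)$. The underlying monoidal category is $\End_{\cD(H)}(\cD_\lambda(H/B_H))\per$.
\end{thm}
\begin{proof}
Let $E$ be a sum of enough powers of an $H$-equivariant ample line bundle to generate $\Perf(H/B_H)$. Then $E$ generates $\Perf(BB_H)$ as a module over $\Perf(BH)$. So $b=z_*E$ generates $\sM_{01}=\langle\fV_1\rangle_\lambda$ over $\sM_{00}$. Dualizing compact objects shows that $b^\vee\sM_{00}$ generates $\sM_{10}$. By Proposition \ref{prop:ideal}, the subcategory $\sI$ of Lemma \ref{lem:morita} is therefore $\cH_G(s,\lambda)$.

Since $\sM_{01}$ is torsion, the action of $\sM_{11}$ on it factors monoidally through $\cH_G(s,\lambda)$. Lemma \ref{lem:morita} and Proposition \ref{prop:row} now give an equivalence
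\[\cH_G(s,\lambda)\simeq\End_{\cD(H)\per}\bigl(\cD(H/U_H)\otimes_{\cD(T)}\sK\bigr)\]
of algebras under $\cH_T(s,\lambda)$. As $\sK\simeq(\Vect_\lambda)\per$, this proves the last claim. For $G=T$, it says that $\cH_T(s,\lambda)$ is the endomorphism category of $\sK$, so $\sK$ is invertible by Lemma \ref{lem:mellin}. Finally,
\[\cD(H/U_H)\otimes_{\cD(T)}\sK=\cD(H/U_H)_{\sv}\otimes_{\cD(T)_{\sv}}\sK,\]
and tensoring a module with an invertible bimodule transports its endomorphisms.
\end{proof}

In particular, $\cH_G(s,\lambda)\Mod\simeq\sN(G_s,\sv)\Mod$ depends only on the $W$-orbit of $(s,\sv)$. So the category $G\catres$ of the introduction does not depend on the choice of representatives.

\section{The main theorem}\label{sec:main}
Let $x\in\ft$ and $\lambda\in\tv$, and put $s=e^{2\pi ix}$ and $\sv=e^{2\pi i\lambda}$. Let $\check\sK=\sK_{\Tv}(\sv,x)$ be the Fourier kernel of the dual torus. Through the equivalence $\cH_T(s,\lambda)\simeq\sN(\Tv,s)$, it is an invertible $(\cH_T(s,\lambda),\cH_{\Tv}(\sv,x))$-bimodule, by Theorem \ref{thm:centralizer}. The \emph{Fourier transform} is the resulting equivalence of module categories. It depends only on the tori and the parameters.

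\begin{thm}\label{thm:main}
There is an equivalence
\[\cH_G(s,\lambda)^{\check\sK}\simeq\cH_{\Gv}(\sv,x)\]
of algebras under $\cH_{\Tv}(\sv,x)$. Hence the Fourier transform lifts to an equivalence
\[\cH_G(s,\lambda)\Mod\simeq\cH_{\Gv}(\sv,x)\Mod,\]
and $G\catres\simeq\Gv\catres$.
\end{thm}
\begin{proof}
Corollary \ref{cor:formal} gives $\cH_G(s,\lambda)\simeq\sN(\Gv_{\sv},s)$, as algebras under $\sN(\Tv,s)$. Theorem \ref{thm:centralizer}, applied to $\Gv$ at $(\sv,x)$, gives $\cH_{\Gv}(\sv,x)\simeq\sN(\Gv_{\sv},s)^{\check\sK}$. The two statements may use different Borel subgroups of $\Gv_{\sv}$ containing $\Tv$, but by \S\ref{ssec:catrep} the algebra $\sN(\Gv_{\sv},s)$ does not depend on this choice. This proves the first claim. The second follows from \S\ref{ssec:morita}. For the third, take the product over the $W$-orbits in $T\times\Tv$.
\end{proof}

\begin{cor}\label{cor:koszul}
Put $H=G_s$. There is a monoidal equivalence
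\[\End_{\cD(H)}\bigl(\cD_\lambda(H/B_H)\bigr)\per\simeq\sN(\Gv_{\sv},s).\]
Moreover, $\sN(G_s,\sv)$ and $\sN(\Gv_{\sv},s)$ are Morita equivalent, so they have equivalent Drinfeld centers and equivalent traces.
\end{cor}
\begin{proof}
By Theorem \ref{thm:centralizer} and Corollary \ref{cor:formal}, both sides of the display are equivalent to $\cH_G(s,\lambda)$. This category is the transport of $\sN(G_s,\sv)$ along an invertible bimodule.
\end{proof}

\end{document}
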